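# From Trees to Inductive-Inductive Types in Homotopy Type Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct every inductive-inductive type, finitary or infinitary, from W-types. The construction takes place in intensional Martin-Löf type theory with function extensionality. It does not use uniqueness of identity proofs, so the parameters may be arbitrary types and the result holds in homotopy type theory. The type is cut out of a type of possibly infinite trees by a hereditary mere proposition, much as Gylterud cuts the iterative sets out of the iterative multisets. It satisfies the general induction principle for all universes, with propositional computation rules, and is equivalent to any primitive inductive-inductive type with the same signature.

**Contents**

1. Introduction
2. Signatures and algebras
3. Basic results
4. Readable algebras
5. The well-founded part
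6. The well-founded part satisfies induction
7. Equivalence with the primitive formulation

# 1 Introduction

Induction-induction was first reduced to ordinary induction by Nordvall Forsberg (2013), in extensional type theory. An inductive-inductive definition introduces several sorts at once, with later sorts indexed by earlier ones, as when contexts are defined together with the types in a context. His reduction forgets the indices, which leaves a type of raw trees, and then selects the well-typed trees. It yields a restricted elimination principle. Kaposi, Kovács and Lafont (2020) obtained the general principle for all finitary signatures, again in extensional type theory. Sestini (2023) treats a restricted class of infinitary signatures.

In homotopy type theory this method breaks down. Hugunin (2019) showed that it requires uniqueness of identity proofs (UIP). He gave a new construction for one particular signature, in cubical type theory, and conjectured that it generalises. As far as we know, no reduction has been available for all finitary signatures without UIP, nor for all infinitary signatures even with UIP.

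Here we give one construction which covers both cases (Theorem 6:2). Its only axiom is function extensionality.

The guiding idea comes from Gylterud (2018), who replaces the higher inductive type of sets by a subtype of the W-type of multisets. Two things make this work. The ambient type already has the right identity types, and the hereditary predicate which selects the subtype is a mere proposition. Passing to the subtype therefore adds no data which would have to be made coherent. We arrange the same situation for an arbitrary inductive-inductive signature.

## 1.1 Selecting trees – two ways

An element of an inductive-inductive type is a tree which is both well-typed and well-founded. The two requirements can be imposed in either order.

**Typing last.** Begin with the well-founded trees, and keep those which are well-typed.

**Typing first.** Begin with the well-typed trees, possibly infinite, and keep those which are well-founded.

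The earlier reductions put typing last. But a proof that a tree is well-typed contains identifications between its subtrees, so without UIP it is additional structure. Well-foundedness is always a mere proposition. Only the second order ends by passing to a subtype.

**Example 1:1.** Let $P$ be a type, and consider sorts $\mathrm{Con}:U$ and $\mathrm{Ty}:\mathrm{Con}\to U$ with constructors

$$\mathrm{base}:P\to\mathrm{Con},\qquad \mathrm{ext}:(\Gamma:\mathrm{Con})\to\mathrm{Ty}\,\Gamma\to\mathrm{Con},\qquad \mathrm u:(\Gamma:\mathrm{Con})\to\mathrm{Ty}\,\Gamma .$$

Each $\mathrm{Ty}\,\Gamma$ ought to be contractible. With typing last, the raw tree $\mathrm u\,\Gamma'$ is a type in context $\Gamma$ when $\Gamma'$ is well-typed and $\Gamma'=\Gamma$. So $\mathrm{Ty}\,\Gamma$ comes out as the type of proofs that $\Gamma$ is well-typed. For $\Gamma\equiv\mathrm{ext}\,(\mathrm{base}\,p)\,(\mathrm u\,(\mathrm{base}\,p))$ this is the loop space $p=p$.

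We obtain the well-typed infinite trees as the limit of a tower, each stage of which records one more layer of constructors. The use of an infinite tower to repair the typing is due to Hugunin, and limits of towers give coinductive types in Ahrens, Capriotti and Spadotti (2015). For endofunctors, it is well known that initial algebras can be recognised as well-founded fixed points (Taylor 1999; Adámek et al. 2013).

The new points are a tower which works over any algebra for any signature, and a way of forming its limit without computing the coherences of the signature. Since the tower can also be built over the motives of an induction, the induction principle reduces to a mere proposition, namely that a certain map is an equivalence.

## 1.2 Outline

Section 2 fixes the notions of signature, algebra and induction principle. Section 3 proves the general lemmas, among them a factorisation of homomorphisms.

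Section 4 constructs the well-typed infinite trees and Section 5 selects the well-founded ones. Section 6 proves the induction principle.

Section 7 characterises the result and compares it with inductive-inductive types taken as primitive.

## 1.3 Notation

- We work in intensional Martin-Löf type theory with $0$, $1$, $+$, $\Pi$, $\Sigma$, identity types, $\mathbb N$, W-types, and cumulative universes closed under these. As in Agda, $1$, $\Pi$ and $\Sigma$ have judgemental η-rules.
- Function extensionality is assumed. Univalence, UIP and higher inductive types are not.
- $U$ is a universe containing the parameters of the signature. Its elements are called *small*.
- We write $=$ for the identity type, $\equiv$ for judgemental equality, $:=$ for definitions and $\simeq$ for equivalence.
- We write $X\cong Y$ when there are maps in both directions whose composites are judgementally identities.
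- A map is *null* if it comes with a homotopy to a constant map.
- Standard facts about fibres and equivalences (Univalent Foundations Program 2013, Chapters 2–4) are used freely. In particular, precomposition with an equivalence is an equivalence of dependent function types.
- Inductions over signatures and their expressions take place in the metatheory. Every construction is carried out in an arbitrary ambient context.

# 2 Signatures and algebras

This section says what has to be constructed. The notions follow Kaposi and Kovács (2020) and Kaposi, Kovács and Altenkirch (2019).

## 2.1 Signatures

**Definition 2:1.** We distinguish *external* variables from *internal* variables $x$. An expression of the ambient theory is external if it mentions no internal variable, sort or constructor. Let $e$ range over external terms, and $Z,\Xi$ over small external types. *Arities* and *terms* are given by

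$$a::=S\,e\,\vec t\ \mid\ \textstyle\prod_{z:Z}a\qquad\qquad t::=x\ \mid\ c\,e\,\vec t\ \mid\ t\,e\ \mid\ \lambda z.\,t,$$

where $z$ is an external variable. A *telescope* $\Delta$ is a list $(x_1:a_1,\dots,x_k:a_k)$ in which each arity may mention the preceding variables.

A *signature* is a finite list of declarations of *sorts* and *constructors*,

$$S:(\xi:\Xi)\to\Delta\to U\qquad\qquad c:(\xi:\Xi)\to\Delta\to S\,e\,\vec t .$$

A declaration may use its external variable $\xi$ and all symbols declared before it. Expressions must be well-typed by the usual rules. Conversion is generated by β and η for $\lambda z$ and by judgemental equality of external expressions.

**Remark 2:2.** These are the signatures of Kaposi and Kovács without identity types. Since an external type cannot depend on an internal variable, nothing is lost by collecting the external arguments into a single $\xi$.

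Arities $\prod_{z:Z}a$ allow infinite branching. An example is a sort $O$ with a relation $<$ and the constructor

$$\lim:(f:\mathbb N\to O)\to\big(\textstyle\prod_n f\,n<f\,(n+1)\big)\to O.$$

No truncation level is assumed of $\Xi$ or $Z$.

From now on a signature is fixed.

## 2.2 Algebras

**Definition 2:3.** An *algebra* $A$ in a universe $U'\supseteq U$ assigns to each symbol a term $S^A$ or $c^A$ of the declared type, with $U'$ in place of $U$. Substitution gives types $a^A$, terms $t^A$, and a type $\Delta^A$ of tuples for each telescope. The algebras in a given universe form an iterated Σ-type.

For a sort $S:(\xi:\Xi)\to\Delta\to U$ we put

$$\mathrm{Tot}_S\,A:=\sum_{\xi:\Xi}\ \sum_{\delta:\Delta^A}S^A\,\xi\,\delta .$$

**Definition 2:4.** A *homomorphism* $f:A\to B$ consists of maps $f:S^A\,\xi\,\delta\to S^B\,\xi\,(f\,\delta)$, one for each sort, such that

$$f\,(c^A\,\xi\,\delta)\equiv c^B\,\xi\,(f\,\delta)$$

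for each constructor. Here $f$ acts on $\prod_z a$ by postcomposition and on tuples componentwise.

Induction on terms gives $f\,(t^A\,\delta)\equiv t^B\,(f\,\delta)$. Applied to an initial part of the signature, this shows that the next clause of the definition is well-typed. Because the equations are judgemental, homomorphisms are a metatheoretic notion. They occur only as a tool.

**Definition 2:5.** A *displayed algebra* $D$ over $A$, in a universe $U'$, consists of terms

$$S^D:\prod_\xi\prod_{\delta:\Delta^A}\Delta^D\delta\to S^A\,\xi\,\delta\to U'\qquad\qquad c^D:\prod_\xi\prod_{\delta:\Delta^A}\prod_{\delta':\Delta^D\delta}(S\,e\,\vec t\,)^D\,(c^A\,\xi\,\delta).$$

Here $\Delta^D\delta$ is the type of tuples $(x_1':a_1^D\,x_1,\dots,x_k':a_k^D\,x_k)$, and

$$(S\,e\,\vec t\,)^D\,y:=S^D\,e\,\vec t^{\,A}\,\vec t^{\,D}\,y,\qquad\qquad \big(\textstyle\prod_z a\big)^D\,g:=\prod_z a^D\,(g\,z),$$

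$$x^D:=x',\qquad (c\,e\,\vec t\,)^D:=c^D\,e\,\vec t^{\,A}\,\vec t^{\,D},\qquad (t\,e)^D:=t^D\,e,\qquad(\lambda z.\,t)^D:=\lambda z.\,t^D .$$

Thus the $S^D$ are the motives of an induction and the $c^D$ are its methods.

**Lemma 2:6.** The following constructions are available. All the isomorphisms commute judgementally with the interpretation of terms.

1. For $D$ over $A$ there is a *total algebra* $A.D$ with $\Delta^{A.D}\cong\sum_{\delta:\Delta^A}\Delta^D\delta$, and a projection homomorphism $\pi:A.D\to A$.
2. For $f:C\to A$ and $D$ over $A$ there is a *pullback* $f^*D$ over $C$ with $\Delta^{f^*D}\gamma\equiv\Delta^D(f\,\gamma)$. The assignment $(\gamma,\delta')\mapsto(f\,\gamma,\delta')$ is a homomorphism $C.f^*D\to A.D$.
3. There are *products* $1$, $A\times B$ and $\prod_{n:\mathbb N}A_n$ of algebras, with projection homomorphisms. There is also a product $\prod_n D_n$ of displayed algebras over a fixed algebra. Each telescope is interpreted, up to $\cong$, by the product of its interpretations.

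*Proof:* For 1, put

$$S^{A.D}\,\xi\,(\delta,\delta'):=\sum_{y:S^A\xi\,\delta}S^D\,\xi\,\delta\,\delta'\,y,\qquad c^{A.D}\,\xi\,(\delta,\delta'):=(c^A\,\xi\,\delta,\ c^D\,\xi\,\delta\,\delta').$$

For 2, precompose $S^D$ and $c^D$ with $f$. For 3, take products of the sorts and let the constructors act componentwise.

In each case, the claim about telescopes and terms is proved by induction, together with the definition. For an arity $S\,e\,\vec t$ and a term $c\,e\,\vec t$ it holds by definition. For an arity $\prod_z a$ we use that $\prod_z$ distributes over $\Sigma$ and commutes with products. These are judgemental isomorphisms by the η-rules, and they commute with abstraction and application. ∎

## 2.3 Induction

An eliminator and its computation rules can be described together by the graph of the eliminator.

**Definition 2:7.** Let $D$ be displayed over $A$. A *section* of $D$ is a displayed algebra $E$ over $A.D$ whose sorts are given in the form

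$$S^E\,\xi\,(\delta,\delta')\,\varepsilon\,(y,d):=(s_S\,\xi\,\delta\,\delta'\,\varepsilon\,y=d)$$

for functions $s_S$ with values in $S^D\,\xi\,\delta\,\delta'\,y$. So a section consists of a function $s_S$ for each sort and a family of identifications $c^E$ for each constructor.

An algebra is *inductive* if every displayed algebra over it, in every universe, has a section.

**Example 2:8.** For the signature of Example 1:1, a section contains

$$s_{\mathrm{Con}}:\prod_\Gamma\mathrm{Con}^D\,\Gamma,\qquad s_{\mathrm{Ty}}:\prod_{\Gamma,\Gamma'}(s_{\mathrm{Con}}\Gamma=\Gamma')\to\prod_T\mathrm{Ty}^D\,\Gamma\,\Gamma'\,T .$$

Supplying reflexivity gives the usual eliminator $\mathrm{elim}_{\mathrm{Ty}}\,\Gamma\,T:\mathrm{Ty}^D\,\Gamma\,(s_{\mathrm{Con}}\Gamma)\,T$. In the same way, $\mathrm{ext}^E$ gives the computation rule

$$s_{\mathrm{Con}}(\mathrm{ext}\,\Gamma\,T)=\mathrm{ext}^D\,\Gamma\,(s_{\mathrm{Con}}\Gamma)\,T\,(\mathrm{elim}_{\mathrm{Ty}}\,\Gamma\,T).$$

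In general, $(\delta',\varepsilon)$ ranges over a contractible type, and contracting it gives the induction principle of Kaposi and Kovács. This is the general principle, in which later motives depend on earlier ones.

# 3 Basic results

The factorisation lemma below deals with all the coherence which depends on the shape of the signature. We begin with equivalences.

## 3.1 Equivalences and factorisation

**Lemma 3:1.** For a homomorphism $f:A\to B$, the following are equivalent.

1. Every map $S^A\,\xi\,\delta\to S^B\,\xi\,(f\,\delta)$ is an equivalence.
2. For every telescope, and all values of the external variables, $\Delta^A\to\Delta^B$ is an equivalence.
3. Every map $\mathrm{Tot}_S\,A\to\mathrm{Tot}_S\,B$ is an equivalence.

*Proof:* Equivalences are closed under $\Pi$ and $\Sigma$, so 1 implies 2. Since $\mathrm{Tot}_S$ is a sum of telescopes over $\Xi$, 2 implies 3.

Assume 3, and suppose that 1 holds for the sorts declared before $S$. Then $f$ is an equivalence on the telescope of indices of $S$. A map of Σ-types over an equivalence is an equivalence exactly when it is one fibrewise, so 1 holds for $S$. ∎

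We call such a homomorphism an *equivalence*. By 3, equivalences have the two-out-of-three property. For a section $E$ of $D$, the projection $A.D.E\to A$ is an equivalence, since singletons are contractible.

The next lemma is a form of the factorisation lemma of Brown (1973), with a span in place of the first factor.

**Lemma 3:2.** For every homomorphism $f:C\to B$ there are a displayed algebra $F$ over $B$, an algebra $C'$, and equivalences

$$C\xleftarrow{\ k\ }C'\xrightarrow{\ g\ }B.F\qquad\text{with}\qquad\pi\circ g\equiv f\circ k .$$

If $B$ and $C$ lie in a universe, then so do $F$ and $C'$.

*Proof:* We construct $F$ together with a displayed algebra $R$ over $C.f^*F$, and put $C':=C.f^*F.R$. The map $k$ is the projection to $C$. The map $g$ is the projection to $C.f^*F$ followed by the homomorphism of Lemma 2:6(2). The required equation then holds.

Suppose that $F$ and $R$ have been defined on an initial part of the signature, and that $k$ and $g$ are equivalences there. We treat the next declaration, leaving the external arguments implicit.

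*A sort $S$ with indices $\Delta$.* Put

$$X:=\sum_{\gamma:\Delta^{C'}}S^C(k\,\gamma),\qquad Y:=\sum_{\beta:\Delta^{B.F}}S^B(\pi\,\beta),\qquad G\,(\gamma,x):=(g\,\gamma,f\,x).$$

Thus $G:X\to Y$. Choose a family $S^F$ over $Y$ and a function $\iota:\prod_{w:X}S^F(G\,w)$ such that

$$w\mapsto(G\,w,\iota\,w)\ \text{ is an equivalence }\ X\to\sum_{v:Y}S^F\,v.\tag{$*$}$$

One such choice is to let $S^F\,v$ be the fibre of $G$ over $v$, with $\iota\,w:=(w,\mathrm{refl})$.

For $x:S^C(k\,\gamma)$ and $\psi:S^F(g\,\gamma,f\,x)$, define

$$S^R\,\gamma\,(x,\psi):=(\iota\,(\gamma,x)=\psi).$$

Then $w\mapsto(w,\iota\,w,\mathrm{refl})$ is an equivalence from $X$ to $\sum_\gamma S^{C'}\gamma$. Along this equivalence, $k$ becomes $(\gamma,x)\mapsto(k\,\gamma,x)$ and $g$ becomes the map in $(*)$. Both are equivalences, so by Lemma 3:1, $k$ and $g$ remain equivalences.

*A constructor $c:\Delta\to S\,\vec t$.* We need

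$$c^F:\prod_{\beta:\Delta^{B.F}}S^F\big(\vec t^{\,B.F}\beta,\ c^B(\pi\,\beta)\big),\qquad c^R:\prod_{\gamma:\Delta^{C'}}\ \iota\,\big(\vec t^{\,C'}\gamma,\ c^C(k\,\gamma)\big)=c^F(g\,\gamma).$$

The two sides of the identification have the same type, because

$$g\,(\vec t^{\,C'}\gamma)\equiv\vec t^{\,B.F}(g\,\gamma)\qquad\text{and}\qquad f\,(c^C(k\,\gamma))\equiv c^B(\pi\,(g\,\gamma)).$$

So we are asked to extend a dependent function along $g:\Delta^{C'}\to\Delta^{B.F}$, up to homotopy. This map is an equivalence, so the extension and the homotopy exist. The sorts have not changed, so $k$ and $g$ are still equivalences. ∎

**Lemma 3:3.** Let $D$ be displayed over $A$, and let $f:C\to A.D$ be a homomorphism such that $\pi\circ f$ is an equivalence. Then $D$ has a section.

*Proof:* We repeat the preceding construction for $B:=A.D$, with a different choice satisfying $(*)$. Write $f\,x\equiv(f_0\,x,f_1\,x)$ and put

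$$Y_0:=\sum_{\beta:\Delta^{B.F}}S^A(\pi\,(\pi\,\beta)),$$

so that $Y\cong\sum_{v:Y_0}S^D\,v$.

The map $G_0\,(\gamma,x):=(g\,\gamma,f_0\,x)$ from $X$ to $Y_0$ is an equivalence, since $g$ is one on $\Delta$ and $f_0$ is one on each fibre. Hence there are

$$s_S:\prod_{v:Y_0}S^D\,v\qquad\text{and}\qquad\iota:\prod_{(\gamma,x):X}s_S\,(G_0\,(\gamma,x))=f_1\,x .$$

Take $S^F(v,d):=(s_S\,v=d)$. The projection from the total type of $S^F$ to $Y_0$ is an equivalence, and its composite with the map in $(*)$ is $G_0$. So $(*)$ holds.

The resulting displayed algebra $F$ has the form required by Definition 2:7. ∎

## 3.2 Limits of zigzags

**Definition 3:4.** A *zigzag* consists of types $X_n$ and $Y_n$, for $n:\mathbb N$, and maps

$$X_0\xleftarrow{r_0}Y_0\xrightarrow{l_0}X_1\xleftarrow{r_1}Y_1\xrightarrow{l_1}X_2\leftarrow\cdots$$

Its *limit* is

$$\sum_{x:\prod_nX_n}\ \prod_n\ \sum_{y:Y_n}(l_n\,y=x_{n+1})\times(r_n\,y=x_n).$$

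We need three elementary facts about such limits; compare Avigad, Kapulkin and Lumsdaine (2015).

**Lemma 3:5.**

1. If every $l_n$ is an equivalence and every $r_n$ is null, then the limit is contractible.
2. For a map of zigzags, the fibre of the induced map over a point of the limit is the limit of the zigzag of fibres over that point.
3. For a family of zigzags indexed by a type $J$, the sum of the limits is equivalent, by the canonical map, to the limit of the sums.

*Proof:* For 1, let $r_n$ be homotopic to the constant map at $b_n$. The pair consisting of $y$ and the identification $l_n\,y=x_{n+1}$ ranges over a contractible type. What remains is equivalent to $\sum_x\prod_n(b_n=x_n)$, which is a product of singletons.

For 2, replace the map by the projection from the total types of its fibres. Distribute $\Pi$ over $\Sigma$ and use the characterisation of identity in Σ-types. A point of the upper limit then becomes a point of the lower limit together with a point of the limit of the fibres over it.

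For 3, the constant zigzag on $J$ has limit $\sum_{x:\mathbb N\to J}\prod_n(x_{n+1}=x_n)$. This is equivalent to $J$, through the constant sequences. Apply 2 to the projection from the zigzag of sums to the constant zigzag. ∎

# 4 Readable algebras

We now construct the ambient algebra. Its defining property is that each element can be read, in exactly one way, as a constructor applied to arguments.

**Definition 4:1.** For a sort $S$, let $\mathrm{Arg}_S\,A$ be the disjoint sum of the types $\sum_{\xi:\Xi}\Delta^A$, taken over all constructors $c:(\xi:\Xi)\to\Delta\to S\,e\,\vec t$ with result sort $S$. Define

$$\mathrm{con}:\mathrm{Arg}_S\,A\to\mathrm{Tot}_S\,A,\qquad\mathrm{con}\,(c,\xi,\delta):=(e,\ \vec t^{\,A}\delta,\ c^A\,\xi\,\delta).$$

The type $\mathrm{Dec}\,x$ of *decompositions* of $x$ is the fibre of $\mathrm{con}$ over $x$. The algebra $A$ is *readable* if $\mathrm{con}$ is an equivalence for every sort.

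A homomorphism $f$ commutes with $\mathrm{con}$, by reflexivity on each summand. It therefore induces maps $f_*:\mathrm{Dec}\,x\to\mathrm{Dec}\,(f\,x)$, which respect composition up to homotopy. If $f$ is an equivalence, then so is each $f_*$, by Lemma 3:1.

**Remark 4:2.** Like membership in a multiset, $\mathrm{Dec}\,x$ is a type of occurrences. It records the ways in which $x$ occurs as the value of a constructor, and it is not truncated. In a readable algebra every element occurs exactly once, so identifications between elements are the same as identifications between their constructor arguments.

**Definition 4:3.** The decompositions form a displayed algebra over $A$:

$$S^{\mathrm{Dec}}\,\xi\,\delta\,\delta'\,y:=\mathrm{Dec}\,(\xi,\delta,y),\qquad c^{\mathrm{Dec}}\,\xi\,\delta\,\delta':=((c,\xi,\delta),\mathrm{refl}).$$

We write $A^+:=A.\mathrm{Dec}$. This algebra lies in the same universe as $A$.

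**Lemma 4:4.** For every $x:\mathrm{Tot}_S\,A^+$, the map $\pi_*:\mathrm{Dec}\,x\to\mathrm{Dec}\,(\pi\,x)$ is null.

*Proof:* The last component of $x$ is an element $d\,x:\mathrm{Dec}\,(\pi\,x)$. We show that $\pi_*(u,p)=d\,x$ for all $x$, $u$ and $p:\mathrm{con}\,u=x$.

By path induction and case analysis, we may assume that $u\equiv(c,\xi,\delta)$, that $x\equiv\mathrm{con}\,u$, and that $p$ is reflexivity. Both sides then compute to $((c,\xi,\pi\,\delta),\mathrm{refl})$. ∎

**Theorem 4:5.** For every algebra $A$ there are a readable algebra $L$, in the same universe, and a homomorphism $L\to A$.

*Proof:* Define algebras $A_n$ by recursion on $n:\mathbb N$, with $A_0:=A$ and $A_{n+1}:=A_n^+$. The second equation holds judgementally for a variable $n$. So in the context $n:\mathbb N$ we have a homomorphism $\pi:A_{n+1}\to A_n$.

*The zigzag.* In that context, apply Lemma 3:2 to $(\mathrm{id},\pi):A_{n+1}\to A_{n+1}\times A_n$. We obtain a displayed algebra $F_n$ and equivalences $k$ and $g$. Put $P_n:=(A_{n+1}\times A_n).F_n$, with projections

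$$A_n\xleftarrow{\ r\ }P_n\xrightarrow{\ l\ }A_{n+1}.$$

Then $l\circ g\equiv k$ and $r\circ g\equiv\pi\circ k$. The first equation shows that $l$ is an equivalence.

The second shows that $r_*:\mathrm{Dec}\,y\to\mathrm{Dec}\,(r\,y)$ is null for every $y:\mathrm{Tot}_S\,P_n$. Indeed, as $g$ is an equivalence, we may assume that $y\equiv g\,y'$. Then $r_*\circ g_*$ is homotopic to $\pi_*\circ k_*$, which is null by Lemma 4:4, and $g_*$ is an equivalence.

*The limit.* Let $p_n:\prod_mA_m\to A_{n+1}\times A_n$ be the projection, and put

$$L:=\Big(\prod_mA_m\Big).\Big(\prod_np_n^*F_n\Big).$$

There are projection homomorphisms from $L$ to every $A_n$ and every $P_n$, and they commute judgementally with $l$ and $r$. In particular we have $L\to A_0$.

By Lemma 2:6, for every telescope and all values of the external variables,

$$\Delta^L\ \cong\sum_{\delta:\prod_m\Delta^{A_m}}\ \prod_n\Delta^{F_n}(\delta_{n+1},\delta_n).$$

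The type $\Delta^{F_n}(\delta_{n+1},\delta_n)$ is equivalent to the fibre of $(l,r):\Delta^{P_n}\to\Delta^{A_{n+1}}\times\Delta^{A_n}$. So the projections exhibit $\Delta^L$ as the limit of the zigzag

$$\Delta^{A_0}\leftarrow\Delta^{P_0}\to\Delta^{A_1}\leftarrow\cdots$$

*Readability.* Both $\mathrm{Tot}_S$ and $\mathrm{Arg}_S$ are sums of telescopes over a type which does not depend on the algebra, and homomorphisms act as the identity on that type. By Lemma 3:5(3), $\mathrm{Tot}_S\,L$ and $\mathrm{Arg}_S\,L$ are therefore the limits of the corresponding zigzags.

Under these equivalences, the map $\mathrm{con}$ of $L$ is induced by the maps $\mathrm{con}$ of the $A_n$ and $P_n$. This is checked on each summand of $\mathrm{Arg}_S$, where all the squares involved commute by reflexivity.

Let $x:\mathrm{Tot}_S\,L$ have projections $x_n$ in $A_n$ and $y_n$ in $P_n$. By Lemma 3:5(2), $\mathrm{Dec}\,x$ is the limit of

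$$\mathrm{Dec}\,x_0\xleftarrow{r_*}\mathrm{Dec}\,y_0\xrightarrow{l_*}\mathrm{Dec}\,x_1\xleftarrow{r_*}\cdots$$

Each $l_*$ is an equivalence and each $r_*$ is null. By Lemma 3:5(1), $\mathrm{Dec}\,x$ is contractible. ∎

**Example 4:6.** Take the signature of the natural numbers and $A:=1$. Then $A_{n+1}\simeq1+A_n$, and $L$ is the type of conatural numbers. In general, the algebra obtained from $1$ plays the part of the well-typed, possibly infinite trees.

# 5 The well-founded part

Throughout this section $B$ is a readable algebra, and $\mathrm{Tot}\,B$ is the disjoint sum of the types $\mathrm{Tot}_S\,B$. We attach to each element a multiset of members, and select the elements which are well-founded with respect to membership.

**Definition 5:1.** Let $\delta:\Delta^B$. The $j$-th arity of $\Delta$ has the form $\prod_{\vec z}S\,e\,\vec t$, where $\vec z$ may be empty. For each $\vec z$, the triple

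$$(e,\ \vec t^{\,B}\delta,\ \delta_j\,\vec z\,):\mathrm{Tot}_S\,B$$

is called an *entry* of $\delta$. The entries are indexed by the small type of pairs $(j,\vec z\,)$.

The *members* of $x\equiv(\xi,\delta,y):\mathrm{Tot}_S\,B$ are the entries of its tuple of indices $\delta$, together with the entries of the tuple of arguments in $\mathrm{con}^{-1}x$. We write them as a family $\mathrm{mem}\,x:I\,x\to\mathrm{Tot}\,B$, with $I\,x$ small.

**Definition 5:2.** Let $T:=W_{x:\mathrm{Tot}\,B}\,I\,x$. By recursion on $T$, define

$$\mathrm{unfolds}\,(\sup x'\,h)\,x:=(x'=x)\times\prod_{i:I\,x'}\mathrm{unfolds}\,(h\,i)\,(\mathrm{mem}\,x'\,i).$$

Put $\mathrm{wf}\,x:=\sum_{w:T}\mathrm{unfolds}\,w\,x$. An element $x$ is *well-founded* if $\mathrm{wf}\,x$ holds.

**Lemma 5:3.**

1. $\mathrm{wf}\,x\simeq\prod_{i:I\,x}\mathrm{wf}\,(\mathrm{mem}\,x\,i)$.
2. Let $Q$ be a family on $\mathrm{Tot}\,B$, in any universe, such that $Q\,x$ holds whenever $Q$ holds of all members of $x$. Then $Q$ holds of every well-founded element.
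3. $\mathrm{wf}\,x$ is a mere proposition.

*Proof:* For 1, write $w$ as $\sup x'\,h$ and contract $x'$ with the identification $x'=x$. This leaves

$$\sum_h\prod_i\mathrm{unfolds}\,(h\,i)\,(\mathrm{mem}\,x\,i),$$

which is equivalent to the right-hand side by distributivity.

For 2, prove $\prod_x(\mathrm{unfolds}\,w\,x\to Q\,x)$ by induction on $w$.

For 3, let $Q\,x$ say that $\mathrm{wf}\,x$ is contractible. By 1, it satisfies the hypothesis of 2. So $\mathrm{wf}\,x$ is contractible whenever it is inhabited. ∎

**Lemma 5:4.** There is a displayed algebra $\mathrm{Wf}$ over $B$ with

$$S^{\mathrm{Wf}}\,\xi\,\delta\,\delta'\,y:=\mathrm{wf}\,(\xi,\delta,y).$$

The projection $\mathrm{Tot}_S\,(B.\mathrm{Wf})\to\mathrm{Tot}_S\,B$ is an embedding, whose fibre over $x$ is equivalent to $\mathrm{wf}\,x$.

*Proof:* With these sorts, $\Delta^{\mathrm{Wf}}\delta$ is the mere proposition that all entries of $\delta$ are well-founded.

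We define the constructors in order. Let $c:(\xi:\Xi)\to\Delta\to S\,e\,\vec t$ and $\delta':\Delta^{\mathrm{Wf}}\delta$. The terms $\vec t$ use only earlier constructors, so $\vec t^{\,\mathrm{Wf}}$ is already defined. It shows that the entries of $\vec t^{\,B}\delta$ are well-founded. These entries and those of $\delta$ are the members of $\mathrm{con}\,(c,\xi,\delta)$. So Lemma 5:3(1) provides $c^{\mathrm{Wf}}\,\xi\,\delta\,\delta'$.

The fibre of the projection over $x\equiv(\xi,\delta,y)$ is $\Delta^{\mathrm{Wf}}\delta\times\mathrm{wf}\,x$. Both factors are mere propositions, and the second implies the first. ∎

# 6 The well-founded part satisfies induction

A direct definition of the eliminator would have to produce its values and its computation rules at the same time. We avoid this by proving only a mere proposition by well-founded induction. Lemma 3:3 then supplies the eliminator.

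**Proposition 6:1.** Let $f:C\to B$ be a homomorphism between readable algebras. The fibre of $\mathrm{Tot}_S\,C\to\mathrm{Tot}_S\,B$ over any well-founded element is contractible.

*Proof:* Call $(\xi,\delta,y):\mathrm{Tot}_S\,B$ *good* if, for every $\gamma$ and every $p:f\,\gamma=\delta$, the composite

$$S^C\,\xi\,\gamma\xrightarrow{\ f\ }S^B\,\xi\,(f\,\gamma)\xrightarrow{\ \text{transport along }p\ }S^B\,\xi\,\delta$$

has a contractible fibre over $y$.

*Claim 1. If all entries of $\delta:\Delta^B$ are good, then the fibre of $f:\Delta^C\to\Delta^B$ over $\delta$ is contractible.*

We use induction on the length of $\Delta$, the empty case being trivial. Let $\delta\equiv(\delta_0,h)$, where $h$ has arity $a\equiv\prod_{\vec z}S\,e\,\vec t$.

The fibre over $\delta$ is a sum indexed by the pairs $(\gamma_0,p)$ in the fibre over $\delta_0$. This index type is contractible by the induction hypothesis. To see that the summand at $(\gamma_0,p)$ is contractible, we may assume by path induction that $\delta_0\equiv f\,\gamma_0$ and that $p$ is reflexivity.

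Since $f$ acts on $a$ by postcomposition, the summand is then the product, over $\vec z$, of the fibres of

$$f:S^C\,e\,(\vec t^{\,C}\gamma_0)\to S^B\,e\,(\vec t^{\,B}\delta_0)$$

over $h\,\vec z$. These are contractible because the entries $(e,\vec t^{\,B}\delta_0,h\,\vec z\,)$ are good.

*Claim 2. If all members of $x\equiv(\xi,\delta,y)$ are good, then the fibre over $x$ is contractible and $x$ is good.*

Both algebras are readable, so the fibre over $x$ is equivalent to the fibre of $\mathrm{Arg}_S\,C\to\mathrm{Arg}_S\,B$ over $\mathrm{con}^{-1}x$. This map preserves the constructor and its external argument. Its fibre is therefore the fibre of $f$ over the tuple of arguments of $x$, which is contractible by Claim 1.

The fibre over $x$ is also the sum, over all $\gamma$ and $p:f\,\gamma=\delta$, of the fibres in the definition of goodness. The type of pairs $(\gamma,p)$ is contractible, by Claim 1 applied to the indices of $x$. A sum over a contractible type is equivalent to each of its summands, so $x$ is good.

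By Claim 2 and Lemma 5:3(2), every well-founded element is good. The members of a well-founded element are well-founded, and hence good. One more application of Claim 2 finishes the proof. ∎

**Theorem 6:2.** Every signature has a small inductive algebra.

*Proof:* Apply Theorem 4:5 to the algebra $1$ to obtain a small readable algebra $B$. Put $A:=B.\mathrm{Wf}$, which is small.

Let $D$ be a displayed algebra over $A$, in any universe. Apply Theorem 4:5 again, in that universe, to $A.D$. We obtain a readable algebra $C$ and homomorphisms

$$C\xrightarrow{\ f\ }A.D\xrightarrow{\ \pi\ }A\hookrightarrow B .$$

Let $x:\mathrm{Tot}_S\,A$. By Lemma 5:4, the last map is an embedding on total types, and it sends $x$ to a well-founded element. So the fibre of $\pi\circ f$ over $x$ is equivalent to the fibre of $C\to B$ over that element. This is contractible by Proposition 6:1.

Hence $\pi\circ f$ is an equivalence, and Lemma 3:3 gives a section of $D$. ∎

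**Corollary 6:3.** All inductive-inductive types, including the infinitary ones, are definable from W-types in each of the following theories:

1. homotopy type theory, with propositional computation rules;
2. extensional type theory with universes, with judgemental computation rules.

*Proof:* Both theories extend the one in Section 1.3. In the second, equality reflection turns the identifications $c^E$ into judgemental equalities. ∎

**Remark 6:4.** The proof of Theorem 6:2 may be carried out with $D$ a variable. So for each universe it produces a single eliminator, which takes the motives and methods as arguments.

Three limits of the result should be noted. It is a schema, with one construction for each signature. In the intensional theory we do not obtain judgemental computation rules. Finally, it does not cover path constructors, which destroy readability.

# 7 Equivalence with the primitive formulation

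A type theory may instead postulate inductive-inductive types, with their eliminators, as primitives. Such a primitive type is an inductive algebra in the sense of Definition 2:7, whether its computation rules are judgemental or propositional. We show that it agrees with the algebra constructed above.

**Proposition 7:1.** An algebra is inductive if and only if it is readable and all its elements are well-founded.

*Proof:* Suppose that $A$ is readable and that all its elements are well-founded. Given $D$ over $A$, Theorem 4:5 provides a readable $C$ and a homomorphism $f:C\to A.D$. By Proposition 6:1, $\pi\circ f$ is an equivalence. So $D$ has a section by Lemma 3:3.

Conversely, suppose that $A$ is inductive. Let $E$ be a section of the displayed algebra $\mathrm{Dec}$. The composite

$$q:A^+.E\to A^+\to A$$

is an equivalence. For each $x$, the map $q_*:\mathrm{Dec}\,x\to\mathrm{Dec}\,(q\,x)$ is therefore an equivalence, and it is null by Lemma 4:4. Hence $\mathrm{Dec}\,(q\,x)$ is contractible. Every element of $\mathrm{Tot}_S\,A$ is equal to one of the form $q\,x$, so $A$ is readable.

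Now $\mathrm{Wf}$ is defined over $A$, and it has a section $E'$. Since $A.\mathrm{Wf}.E'\to A$ is an equivalence, every element of $\mathrm{Tot}_S\,A$ lifts to $A.\mathrm{Wf}$. By Lemma 5:4 it is well-founded. ∎

**Proposition 7:2.** For any two inductive algebras $A$ and $A'$ there are an algebra $C$ and equivalences $A\leftarrow C\to A'$.

*Proof:* Apply Theorem 4:5 to $A\times A'$. By Proposition 7:1, both $A$ and $A'$ are readable and have only well-founded elements. By Proposition 6:1, both homomorphisms out of the resulting algebra are equivalences. ∎

**Remark 7:3.** The equivalences in Proposition 7:2 preserve all the constructors. A primitive inductive-inductive type is thus equivalent, as an algebra, to the subtype of well-founded trees in Theorem 6:2. In particular, assuming such types with propositional computation rules adds nothing to homotopy type theory with W-types.

# References

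Adámek, J., S. Milius, L. S. Moss and L. Sousa (2013). "Well-pointed coalgebras". *Logical Methods in Computer Science* 9(3).

Ahrens, B., P. Capriotti and R. Spadotti (2015). "Non-wellfounded trees in homotopy type theory". *TLCA 2015*, LIPIcs 38.

Avigad, J., K. Kapulkin and P. L. Lumsdaine (2015). "Homotopy limits in type theory". *Mathematical Structures in Computer Science* 25(5).

Brown, K. S. (1973). "Abstract homotopy theory and generalized sheaf cohomology". *Transactions of the American Mathematical Society* 186.

Gylterud, H. R. (2018). "From multisets to sets in homotopy type theory". *Journal of Symbolic Logic* 83(3).

Hugunin, J. (2019). "Constructing inductive-inductive types in cubical type theory". *FoSSaCS 2019*, LNCS 11425.

Kaposi, A. and A. Kovács (2020). "Signatures and induction principles for higher inductive-inductive types". *Logical Methods in Computer Science* 16(1).

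Kaposi, A., A. Kovács and T. Altenkirch (2019). "Constructing quotient inductive-inductive types". *Proceedings of the ACM on Programming Languages* 3(POPL).

Kaposi, A., A. Kovács and A. Lafont (2020). "For finitary induction-induction, induction is enough". *TYPES 2019*, LIPIcs 175.

Nordvall Forsberg, F. (2013). *Inductive-inductive definitions*. PhD thesis, Swansea University.

Sestini, F. (2023). *Bootstrapping extensionality*. PhD thesis, University of Nottingham.

Taylor, P. (1999). *Practical Foundations of Mathematics*. Cambridge University Press.

The Univalent Foundations Program (2013). *Homotopy Type Theory: Univalent Foundations of Mathematics*. Institute for Advanced Study.
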